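# Lying Once and Lying Always: A Short Proof of Truthful Coordinated Planning

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose a planner chooses joint actions for self-interested agents, each of which privately observes the state of its own Markov decision process (MDP). Cavallo, Parkes and Singh showed that Groves payments implement the optimal plan in Markov perfect equilibrium, and that a fixed charge balances the budget in expectation. We prove this by a single induction. Its step is the observation that the value of a wrong action taken once is a weighted average of two stationary values: always taking it in that state, and following the optimal plan. The proof calls on no one-deviation principle, optimality equation or tail estimate, and it allows unbounded rewards.

## 1 Introduction

Several laboratories share a microscope. A scheduler knows how experiments tend to progress, but only each laboratory knows how its own experiment is going, and each would exaggerate to obtain more time. Cavallo, Parkes and Singh [2006] remove this temptation by paying every agent, in every period, the reported rewards of the others. Their main result (their Theorems 1 and 2) is that truthful reporting is then an equilibrium, with or without a fixed charge that recovers the payments in expectation.

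These payments make each agent's payoff equal to the system's reward. The difficulty is that the planner's policy is the best *stationary* policy, whereas a liar can make the joint action depend on the whole past. Even a single lie is not stationary, since the same state may recur and then be reported honestly.

Our proof makes the lie stationary by repeating it. Lying once in state $s$ and lying at every visit to $s$ have identical effects until $s$ first recurs. Splitting both values at that time shows that lying once cannot pay unless lying always does, and optimality rules out the latter.

### 1.1 Related work

The payments go back to Groves [1973]. They reappear in the *team mechanism* of Athey and Segal [2013], and a relative is the *dynamic pivot mechanism* of Bergemann and Välimäki [2010]. The proofs of truthfulness known to us take one of two routes.

The first invokes the one-deviation principle and then excludes a single lie by the optimality equation. This is the route of Cavallo et al. [2006], Bergemann and Välimäki [2010], and Yoon [2020]. The second observes that any deviation induces some policy, and appeals to optimality among *all* policies. Qiu et al. [2022] argue in this way for reports of reward functions. In the present setting the second route needs the theorem that stationary policies suffice [Blackwell, 1965].

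Both routes are brief because they cite the dynamic programming, which is where the work lies. The usual proof that stationary policies suffice [Ross, 1983] has four steps. It introduces the supremum over all history-dependent policies, derives the optimality equation for it, selects a greedy policy, and iterates, using bounded rewards to discard the remainder. The first route needs this result or the policy improvement theorem, and the one-deviation principle besides. Our proof is of about the same length as the printed proof of Cavallo et al., but leaves none of this to be supplied.

The ingredients are classical. Induction on the horizon against a nonnegative bound is the verification argument of positive dynamic programming [Blackwell, 1967]. Switching a policy at one state comes from policy improvement [Howard, 1960], and the *line theorem* of Dadashi et al. [2019] is a close relative of our averaging identity. Repeating an excursion from a state is a standard renewal device, seen for instance in the restart problem of Katehakis and Veinott [1987]. Our contribution is to combine these into one short, complete proof.

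## 2 Preliminaries

Each agent $i\in I=\{1,\dots,n\}$ has an MDP with countable state space $S_i$, actions $A_i$, transition function $\tau_i$, and rewards $r_i:S_i\times A_i\to\mathbb R_{\ge0}$. The agents share a discount factor $\gamma\in[0,1)$. Write $S=\prod_i S_i$ for the joint states, $\tau$ for the joint transition function, and $A_f\subseteq\prod_i A_i$ for the feasible joint actions. The *system reward* is

$$R(s,a)=\sum_{j\in I}r_j(s_j,a_j).$$

A *policy* is a map $\pi:S\to A_f$, and $V^\pi(s)$ is its expected discounted system reward from $s$. The planner knows the models and the initial state $s^0$. As in the original paper, it has a policy $\pi^*$ whose value $V^*$ is finite and satisfies

$$V^\pi(s)\le V^*(s)\qquad\text{for every policy }\pi\text{ and every }s\in S. \tag{1}$$

Only deterministic stationary policies appear in (1). Optimality over any larger class implies (1), so that reading is covered too.¹

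In each period the agents report their private states, and the planner enforces a joint action and makes transfers. An agent's payoff is the discounted sum of its rewards and transfers.

**Definition 1. (Markov perfect equilibrium, MPE)** *Strategies and beliefs form an MPE if each strategy depends only on the agent's current local state, beliefs follow Bayes' rule where it applies, and after no history can an agent raise its expected payoff by changing its strategy.*

We establish the following stronger property.

> **(★)** Fix any models, any history and any current joint state. If the other agents are truthful from now on, then no strategy gives agent $i$ a higher expected payoff than truthful reporting. This includes randomized strategies that observe all the models and all joint states so far.

Averaging (★) over an agent's beliefs about the other agents' models and states shows that truthful reporting is a best response under any beliefs. It depends only on the current local state, so together with any Bayes-consistent beliefs it forms an MPE.

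A mechanism is *system-optimal* if it executes $\pi^*$ in equilibrium. It is *ex post individually rational (IR)* if equilibrium payoffs are always nonnegative, and *ex ante IR* if they are nonnegative in expectation. It is *ex ante strongly budget-balanced* if the expected discounted sum of all transfers is zero.

¹ Countability serves only to write expectations as sums. The proofs apply unchanged to Borel spaces and measurable policies, since altering a policy at one point preserves measurability.

## 3 Truthful Planning: The General Setting

Both mechanisms in this section, and Theorems 1 and 2, are due to Cavallo et al. [2006].

---

**Mechanism 1. (Sequential-Groves)** *In each period $t$:*

1. *The planner collects state reports $\hat s^t=(\hat s^t_1,\dots,\hat s^t_n)$.*
2. *It executes $a^t=\pi^*(\hat s^t)$.*
3. *Agent $i$ is paid $\sum_{j\ne i}r_j(\hat s_j^t,a_j^t)$.*

---

**Theorem 1.** *Truthful reporting satisfies (★), and so is an MPE, in Sequential-Groves. In this equilibrium the mechanism is system-optimal and ex post IR.*

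*Proof.* Let all agents except $i$ be truthful. Whatever $i$ reports, its reward plus its transfer in period $t$ is $R(s^t,a^t)$. Truthful reporting from state $s$ therefore earns $V^*(s)$. Since $R\ge0$, it suffices for (★) to show, for each $N$, that

> after any history with current state $s$, no strategy earns $i$ more than $V^*(s)$ in expectation over the next $N$ periods.

This is clear for $N=0$. Assume it for $N$, and condition on $i$'s current report, which determines a feasible action $a$. Over $N+1$ periods $i$ then earns at most

$$Q=R(s,a)+\gamma\sum_{s'}\tau(s,a,s')\,V^*(s'),$$

the value of taking $a$ *once* and following $\pi^*$ afterwards.

Let $W$ be the value from $s$ of taking $a$ at *every* visit to $s$ and following $\pi^*$ elsewhere. This is a stationary policy, so $W\le V^*(s)$ by (1). The two plans act identically before the time $\theta\ge1$ of the first return to $s$. They thus share the expected discounted reward $c$ collected before $\theta$, and the expected discount $\beta=\mathbb E[\gamma^\theta]<1$, where $\gamma^\infty=0$. From time $\theta$ on they are worth $V^*(s)$ and $W$ respectively, so

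$$Q=c+\beta V^*(s),\qquad W=c+\beta W. \tag{2}$$

As $W$ is finite, we may eliminate $c$:

$$Q=(1-\beta)W+\beta V^*(s)\le V^*(s).$$

This completes the induction and proves (★). With truthful reports the planner executes $\pi^*$. All rewards and transfers are nonnegative, which gives ex post IR. □

To recover the payments, let $V_j^*(s)$ be agent $j$'s expected discounted reward from $s$ under $\pi^*$, and put $V_{-i}^*=\sum_{j\ne i}V_j^*$.

---

**Mechanism 2. (Sequential-VCG)** *Run Sequential-Groves, and also charge agent $i$ the amount $(1-\gamma)V_{-i}^*(s^0)$ in each period.*

---

**Theorem 2.** *Truthful reporting satisfies (★), and so is an MPE, in Sequential-VCG. In this equilibrium the mechanism is system-optimal, ex ante IR and ex ante strongly budget-balanced.*

*Proof.* From any period on, $i$'s discounted charges total $V_{-i}^*(s^0)$ whatever anyone reports. Subtracting a constant preserves (★), and hence system-optimality. In equilibrium, $i$'s expected discounted Groves payments from time $0$ also total $V_{-i}^*(s^0)$. Its expected net transfer is therefore zero, and its expected payoff is $V_i^*(s^0)\ge0$. □

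This finishes the proof of the main result. The remainder of the paper records some consequences of the argument.

### 3.1 Truthfulness under weaker hypotheses

The proof uses (1) only for policies that differ from $\pi^*$ at a single state. This is exactly the condition that truthfulness requires, even when the planner's policy is not optimal.

**Theorem 3.** *Run Sequential-Groves with an arbitrary policy $\pi$ of finite value. Then (★) holds if and only if, for every agent $i$, state $s$ and report $x\in S_i$, replacing $\pi(s)$ by $\pi(x,s_{-i})$ does not increase the policy's value at $s$.*

*Proof.* For sufficiency, repeat the proof of Theorem 1 with $\pi$ in place of $\pi^*$. For necessity, let $i$ report $x$ once in state $s$ and then be truthful. As in (2), it earns $c+\beta V^\pi(s)$, so (★) gives $c\le(1-\beta)V^\pi(s)$. Summing over successive excursions from $s$, the altered policy has value $\sum_{k\ge0}\beta^kc=c/(1-\beta)\le V^\pi(s)$. □

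The proof also needs no bound on rewards, and the model of Cavallo et al. states none. Without such a bound the usual tail estimate can fail.

For example, take $\gamma>0$ and one agent, with states $0,1,2,\dots$ and an absorbing state $d$ that pays nothing. In state $k$, *waiting* pays $0$ and leads to $k+1$, while *stopping* pays $\gamma^{-k}$ and leads to $d$. An optimal policy stops in every state $k$ and waits in $d$, so the agent can wait by reporting $d$. From state $0$, waiting $N$ periods and then stopping earns $1$, whereas waiting forever earns $0$. Strategies that agree for arbitrarily long thus differ in value by $1$. Theorem 1 applies regardless.

## 4 Truthful Planning: Markov Chains

Cavallo et al. also give mechanisms in which charges are sampled and agents report indices along with states. Our induction uses nothing about a message except that it leads to a feasible action, so it applies to these as well.

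**Theorem 4.** *Let a mechanism accept arbitrary messages that include state reports, execute feasible actions, and make the Groves payments less some charges. Suppose that after a given history, with the other agents truthful:*

*(a) truthful messages from $i$ cause $\pi^*$ to be executed; and*

*(b) the expected discounted total of $i$'s future charges is finite and does not depend on $i$'s strategy.*

*Then truthful messages are a best response for $i$ after that history.*

*Proof.* Before charges, the induction in Theorem 1 bounds $i$'s expected payoff by $V^*(s)$. By (a), truthful messages attain this bound. By (b), the charges subtract a constant. □

Suppose now that each agent owns a Markov chain with bounded rewards, and that one chain is advanced per period while the others stay frozen and earn nothing. Gittins and Jones [1974] showed that each state of each chain has an index, depending on that chain alone, such that advancing a chain of largest index is optimal.

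With ties broken in a fixed order, this gives (a) for the index mechanisms of Cavallo et al. In their distributed mechanism, where index tables are submitted only once, (a) holds at the outset and after any history in which the tables were true. Condition (b) holds because $i$'s charges come from simulations that use none of its messages. We make no claim here about the budgets or running times of those mechanisms.

## 5 Conclusion

Once Groves payments have aligned an agent with the system, truthfulness rests on one comparison: a single lie is worth a weighted average of the same lie repeated and no lie at all. Splitting at the first return proves this directly from optimality among stationary policies. One induction then covers every deviation, after every history and under every belief.
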